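\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Sy}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\hRS}{\widehat{\mathcal{RS}}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}[1]{\{1\}^{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\title[Duality to all orders for multiple \(T\)-values]{Duality to all orders for finite and symmetric multiple \(T\)-values}
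\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Srinivasa Raghava proved a duality formula modulo \(p\) for finite multiple \(T\)-values, with one product for each of certain cuts of the index. We lift it to an identity of rational numbers at every odd truncation point, and hence to a congruence modulo every power of \(p\). We prove the same identity for \(t\)-adic symmetric multiple \(T\)-values. This settles the symmetric half of Cheng and Zhao's duality conjecture, which had remained open. Both results are cases of one formula for arbitrary Euler sums. That formula also holds exactly for refined symmetric values, with no reduction modulo \(\pi^2\). The proofs use a symmetric kernel in two variables and a Fox pairing computed from the octagon relation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite and symmetric \texorpdfstring{\(T\)}{T}-values}
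The multiple \(T\)-values of Kaneko and Tsumura \cite{KT} have a finite and a symmetric version, and the two are expected to satisfy the same relations \cite{CZ,Z}. We recall both in a form that retains the higher-order terms.

An index \(s=(s_1,\ldots,s_d)\) of positive integers has depth \(\dep(s)=d\), weight \(|s|=\sum s_j\) and reversal \(\rev s\). Braces with an exponent denote repetition. For \(\sigma\in\{\pm1\}^d\) and an odd integer \(N\ge1\), put
\[
 \zeta_N(s;\sigma)=\sum_{N>n_1>\cdots>n_d>0}\ \prod_{j=1}^d\frac{\sigma_j^{n_j}}{n_j^{s_j}}\in\Q .
\]
Let \(\zeta(s;\sigma)\) be the corresponding infinite Euler sum, shuffle regularized with \(\zeta(1;1)=0\). Both are \(1\) when \(d=0\). Let \(\Z_k\) be the rational span of the Euler sums of weight \(k\), and put \(\overline\Z=\bigoplus_k\Z_k/\pi^2\Z_{k-2}\). The \emph{shift} of a function \(f\) of indices is
\begin{equation}\label{eq:shift}
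 \widetilde f(s)=\sum_{m_1,\ldots,m_d\ge0}\ \prod_{j=1}^d\binom{s_j+m_j-1}{m_j}\,
 f(s_1+m_1,\ldots,s_d+m_d)\,t^{m_1+\cdots+m_d},
\end{equation}
with any signs \(\sigma\) held fixed. It expands the replacement of \(n_j^{-s_j}\) by \((n_j-t)^{-s_j}\). Following \cite{J2,OSY}, define the \(t\)-adic symmetric Euler sum in \(\overline\Z[[t]]\) by
\begin{equation}\label{eq:sym}
 \zeta_{\hS}(s;\sigma)=\sum_{k=0}^d\Bigl(\prod_{j\le k}(-1)^{s_j}\sigma_j\Bigr)
 \widetilde\zeta(s_k,\ldots,s_1;\sigma_k,\ldots,\sigma_1)\,
 \zeta(s_{k+1},\ldots,s_d;\sigma_{k+1},\ldots,\sigma_d).
\end{equation}
For \(\F=N\) or \(\hS\) and nonempty \(s\), set
\[
 T_\F(s)=\sum_{\sigma}\Bigl(\prod_{j}\sigma_j^{d-j+1}\Bigr)\zeta_\F(s;\sigma).
\]
Thus \(T_N(s)\) is \(2^d\) times the sum of \(\prod n_j^{-s_j}\) over \(N>n_1>\cdots>n_d>0\) with \(n_j\equiv d-j+1\bmod2\). The residues \(T_p(s)\bmod p\) define the finite value \(T_\A(s)\) in \(\A=\prod_p\mathbb F_p/\bigoplus_p\mathbb F_p\). The constant term \(T_\Sy(s)\in\overline\Z\) of \(T_{\hS}(s)\) is the class of the symmetric \(T\)-value of \cite[Section~2]{Z} and \cite{CZ}. Stuffle regularization gives the same class \cite[Section~1.2]{CZ}.

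Cheng and Zhao proved dualities for several families of indices. They conjectured \cite[Conjecture~4.9]{CZ} that the finite and the symmetric values satisfy
\begin{equation}\label{eq:conj}
 \begin{aligned}
 T(\ones{\ell},3,\ones{m})&=T(\ell+1,1,m+1)&&(\ell\ \text{odd},\ m\ \text{even}),\\
 T(\{1,3\}^k,1,1)&=T(2,\{1,3\}^k)&&(k\ge1).
 \end{aligned}
\end{equation}
Srinivasa Raghava \cite{R} deduced the finite case from a duality formula in \(\mathbb F_p\) for all indices, and left the symmetric case open. His formula is the starting point of this paper.

At level one the picture is known. Hoffman's duality \cite{Ho} has a symmetric counterpart \cite{J1}, \(p\)-adic lifts \cite{Ro,Se} and a \(t\)-adic lift \cite{TT}. The extensions to polylogarithms in \cite{Se,Ka} use \(x\mapsto1-x\), which does not preserve \(\{0,\pm1,\infty\}\). Zhao asked how duality should extend to finite and symmetric Euler sums \cite[Problem~1.2]{Z}. Theorem~\ref{thm:words} gives an answer.

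\subsection{The cut formula to all orders}
Spell out each entry of \(s\) as \(1+\cdots+1\). The resulting expression has \(|s|-1\) separators, each a comma or a plus sign. Let \(s^*\) be the index obtained by reading it backwards and interchanging the two kinds of separator. Deleting one separator cuts \(s\) into a left index \(s'\) and a right index \(s''\).

When \(\F=N\) we always take \(t=N\), and the shift means replacing \(n_j^{-s_j}\) by \((n_j-N)^{-s_j}\) in the finite sum. For \(s\) of depth \(d\), put
\begin{equation}\label{eq:hat}
 \widehat T_\F(s)=\widetilde T_\F(s)+(-1)^d\sum_{\substack{m\ge0\\ m\equiv d\bmod2}}
 t^{m+1}\,\widetilde T_\F(\ones m,s_1+1,s_2,\ldots,s_d).
\end{equation}
For \(\F=N\) the terms with \(m+d\ge N\) vanish.

\begin{theorem}\label{thm:cut}
Let \(\F\) be an odd positive integer \(N\) or the symbol \(\hS\). For every nonempty index \(s\), in \(\Q\) or \(\overline\Z[[t]]\) respectively,
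\begin{equation}\label{eq:cut}
 \widehat T_\F(s)-\widehat T_\F(s^*)=
 \sum_{\substack{\text{\rm commas}\\ \dep(s'')\ {\rm even}}}\widetilde T_\F(s'^*)\widetilde T_\F(s'')
 -\sum_{\substack{\text{\rm plus signs}\\ \dep(s'^*)\ {\rm even}}}\widetilde T_\F(s'^*)\widetilde T_\F(s'').
\end{equation}
\end{theorem}

For example, \(\widehat T_3(1,3)-\widehat T_3(1,1,2)=-\widetilde T_3(1,2)\widetilde T_3(1)\) reads \(-1-0=-(-1)(-1)\). If \(N=p\) is prime, the series \eqref{eq:shift} converges in \(\mathbb Z_p\) to \(\widetilde T_p(s)\). Hence \eqref{eq:cut} gives a congruence among the sums \(T_p\) modulo each power of \(p\), with the same coefficients as the \(t\)-adic relation. Modulo \(p\) the accents disappear, and we recover \cite[Theorem~1.1]{R}. Setting \(t=0\) gives its symmetric counterpart.

\begin{corollary}\label{cor:sym}
For every nonempty index \(s\),
\begin{equation}\label{eq:symcut}
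 T_\Sy(s)-T_\Sy(s^*)=
 \sum_{\substack{\text{\rm commas}\\ \dep(s'')\ {\rm even}}}T_\Sy(s'^*)T_\Sy(s'')
 -\sum_{\substack{\text{\rm plus signs}\\ \dep(s'^*)\ {\rm even}}}T_\Sy(s'^*)T_\Sy(s'').
\end{equation}
\end{corollary}

\begin{theorem}\label{thm:conj}
Both identities in \eqref{eq:conj} hold for \(T_\Sy\). Together with the finite case, this proves the conjecture of Cheng and Zhao.
\end{theorem}

The reduction modulo \(\pi^2\) is necessary here. For \(\ell=1\), \(m=0\), the two real numbers in \eqref{eq:conj} differ by a nonzero rational multiple of \(\pi^4\) \cite[Theorem~3.3]{CZ}.

\subsection{Arbitrary Euler sums}
Let \(\Omega\) be the rational span of \(a=dx/x\) and \(c_\xi=dx/(\xi-x)\), \(\xi=\pm1\). Put
\[
 b=c_1-c_{-1}=\frac{2\,dx}{1-x^2},\qquad c=c_1,\qquad \iota(x)=\frac{1-x}{1+x}.
\]
The involution \(\iota\) exchanges \(0\) with \(1\) and \(-1\) with \(\infty\). For \(\omega\in\Omega\) let \(\omega^*\) be minus its pullback by \(\iota\), and let \(\rho_\xi(\omega)\) be its residue at \(\xi\). Then \(a^*=b\) and \(c^*=dx/(x(1+x))\), and the residues are as follows.
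\begin{equation}\label{eq:res}
 \begin{array}{c|rrrr}
 &\rho_0&\rho_1&\rho_{-1}&\rho_\infty\\ \hline
 a&1&0&0&-1\\ b&0&-1&1&0\\ c&0&-1&0&1\\ c^*&1&0&-1&0
 \end{array}
\end{equation}
A \emph{word} is a tensor product of elements of \(\Omega\), and \((\omega_1\cdots\omega_k)^*=\omega_k^*\cdots\omega_1^*\). In iterated integrals the first letter is the outermost one. For \(\F=N\) or \(\hS\) and
\begin{equation}\label{eq:V}
 V=c_{\xi_0}a^{s_1-1}c_{\xi_1}\cdots a^{s_d-1}c_{\xi_d}\qquad(d\ge0),
\end{equation}
put \(Z_\F(V)=\xi_0\,\zeta_\F(s;\sigma)\) with \(\sigma_j=\xi_{j-1}\xi_j\). By linearity this defines \(Z_\F\) on every word whose first and last letters are regular at \(0\). Every Euler sum occurs in this way, and \(Z_\F(b)=2\), \(Z_\F(c)=1\).

We also use a refined value, modelled on those of Hirose \cite{Hi} and Kawamura \cite{Ka}. For \(\xi=\pm1\), let \(\gamma_\xi\) run along the real axis from \(0\) towards \(\xi\), circle \(\xi\) once, and return. We orient \(\gamma_1\) counterclockwise and \(\gamma_{-1}\) \emph{clockwise}. Put
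\begin{equation}\label{eq:RS}
 Z_{\hRS}(V)=-\frac1{2\pi i}\sum_{m\ge0}t^m\Bigl(\int_{\gamma_1}a^mV+\int_{\gamma_{-1}}a^mV\Bigr)\in\mathbb C[[t]],
\end{equation}
where the integrals are regularized at \(0\) by discarding powers of \(\log|x|\).

\begin{theorem}\label{thm:words}
Let \(\F\) be an odd positive integer \(N\), \(\hS\) or \(\hRS\), and write \(Z=Z_\F\). Let \(W\) be a nonempty word whose first letter is regular at \(0\) and whose last letter is regular at \(1\). Then
\begin{equation}\label{eq:words}
 \sum_{j\ge1}t^j\bigl(Z(W^*b^j)-Z(Wb^j)\bigr)
 =\sum_{W=u\omega v}\bigl(\rho_{-1}(\omega)Z(ub)Z(v^*c)+\rho_\infty(\omega)Z(uc)Z(v^*b)\bigr).
\end{equation}
Here \(\omega\) runs through the letters of \(W\), and \(u,v\) may be empty.
\end{theorem}

The first and last letters of \(W\) contribute linear terms, and the others contribute products of two values of positive weight. Separating them gives a duality modulo products for every finite or symmetric Euler sum; see \eqref{eq:ends}. For \(\F=\hRS\) the equality is one of complex power series, so nothing is discarded.

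Section~2 proves Theorem~\ref{thm:words} for truncated sums. Section~3 proves it for \(\hRS\) and then reduces modulo \(\pi^2\). Section~4 specializes to \(T\)-values, and Section~5 treats the families \eqref{eq:conj}.

\section{Truncated series and a symmetric kernel}

\subsection{The kernel}
For \(\omega\in\Omega\), the operator \(I_\omega f=\int_0^xf\omega\) preserves \(x\Q[[x]]\). Write \(I_w=I_{\omega_1}\cdots I_{\omega_k}\) for \(w=\omega_1\cdots\omega_k\), and \(\Li_{w\theta}=I_w\int_0^x\theta\) when \(\theta\) is regular at \(0\). Since \(c_\xi=\sum_{n\ge1}\xi^nx^{n-1}dx\), the word \eqref{eq:V} has
\[
 \Li_V(x)=\sum_{n_0>n_1>\cdots>n_d>0}\frac{(\xi_0x)^{n_0}}{n_0}\prod_{j=1}^d\frac{\sigma_j^{n_j}}{n_j^{s_j}}.
\]
For odd \(N\) it follows that
\begin{equation}\label{eq:coef}
 Z_N(V)=N[x^N]\Li_V(x).
\end{equation}

Put \(E=(1+x)/(1-x)\) and \(\Delta=1-x-z-xz\). The series
\begin{equation}\label{eq:C}
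 C(x,z)=\log\frac{(1-x)(1-z)}{\Delta}=\sum_{k\ge1}\frac{E^k-1}{k}z^k
\end{equation}
is symmetric in \(x,z\) and lies in \(xz\Q[[x,z]]\). The functions \(E^k-1\) form the exponential basis of \cite[Section~2]{R}. The next lemma is a characteristic-zero form of the rank-one formulas found there, extended to all of \(\Omega\). In the language of Seki and Yamamoto \cite{SY}, it is a transport relation for the connector \(C\). A superscript indicates the variable of integration.

\begin{lemma}\label{lem:kernel}
For \(\omega\in\Omega\),
\[
 I^z_{\omega^*}C-I^x_\omega C=\rho_{-1}(\omega)\Li_b(x)\Li_c(z)+\rho_\infty(\omega)\Li_c(x)\Li_b(z).
\]
\end{lemma}
\begin{proof}
Both sides lie in \(xz\Q[[x,z]]\), so we may compare their images under \(\partial_x\partial_z\). We have
\[
 \partial_xC=\frac{2z}{(1-x)\Delta},\qquad \partial_zC=\frac{2x}{(1-z)\Delta}.
\]
For \(\omega=a\) and \(\omega=c\), respectively, the left side gives
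\begin{align*}
 \frac{2\,\partial_xC}{1-z^2}-\frac{\partial_zC}{x}
 &=\frac{4z-2(1+z)(1-x)}{(1-x)(1-z^2)\Delta}=-\frac{2}{(1-x)(1-z^2)},\\
 \frac{\partial_xC}{z(1+z)}-\frac{\partial_zC}{1-x}
 &=\frac{2(1-z)-2x(1+z)}{(1-x)(1-z^2)\Delta}=\frac{2}{(1-x)(1-z^2)}.
\end{align*}
These agree with the right side by \eqref{eq:res}. Exchanging \(x\) and \(z\) in the case \(\omega=a\) gives the case \(\omega=b\). The forms \(a,b,c\) span \(\Omega\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:words} for \texorpdfstring{\(\F=N\)}{F=N}}
Integrations in different variables commute. Moving one letter at a time from \(x\) to \(z\), as in the telescoping argument of \cite[Section~3]{R}, we get
\begin{align*}
 I^z_{W^*}C-I^x_WC&=\sum_{W=u\omega v}I^x_uI^z_{v^*}\bigl(I^z_{\omega^*}C-I^x_\omega C\bigr)\\
 &=\sum_{W=u\omega v}\bigl(\rho_{-1}(\omega)\Li_{ub}(x)\Li_{v^*c}(z)+\rho_\infty(\omega)\Li_{uc}(x)\Li_{v^*b}(z)\bigr).
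\end{align*}
Apply \(N^2[x^Nz^N]\). By \eqref{eq:coef}, the last sum becomes the right side of \eqref{eq:words}. Since \(\Li_{b^j}=(\log E)^j/j!\), equation \eqref{eq:C} gives
\[
 N[z^N]C=E^N-1=\sum_{j\ge1}N^j\Li_{b^j}(x).
\]
Thus \(I^x_WC\) becomes \(\sum_{j\ge1}N^jZ_N(Wb^j)\), a finite sum. By the symmetry of \(C\), the term \(I^z_{W^*}C\) becomes the same sum with \(W^*\) in place of \(W\). \qed

\section{Loops and the octagon relation}

\subsection{Generating series}
Let \(\fA=\mathbb C\langle\!\langle e_0,e_1,e_{-1}\rangle\!\rangle\) and \(e_\infty=-e_0-e_1-e_{-1}\). Any three of the four \(e_\xi\) generate \(\fA\) freely. We regard a series \(F\) as a linear form \(V\mapsto F[V]\) on words, using
\[
 e_\xi[\omega]=\rho_\xi(\omega),\qquad (FG)[V]=\sum_{V=uv}F[u]G[v].
\]
Its constant term is \(F[\varnothing]\). Put
\[
 q_\xi=\exp(\pi ie_\xi),\qquad \eps_\xi=\frac{q_\xi-q_\xi^{-1}}{2\pi i}=\frac{\sin\pi e_\xi}{\pi}.
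\]

Consider the Knizhnik--Zamolodchikov equation
\[
 d\Psi=\Bigl(e_0\frac{dx}x+e_1\frac{dx}{x-1}+e_{-1}\frac{dx}{x+1}\Bigr)\Psi .
\]
Choose the local parameters \(z_0=x\), \(z_1=\iota(x)\), \(z_\infty=1/x\), \(z_{-1}=1/\iota(x)\), so that \(z_\xi\circ\iota=z_{\iota\xi}\). On the two real intervals ending at \(\xi\) there is a unique solution \(\Psi_\xi=H_\xi\,|z_\xi|^{e_\xi}\) with \(H_\xi\) holomorphic at \(\xi\) and \(H_\xi(\xi)=1\). The quotients
\begin{gather*}
 P=\Psi_1^{-1}\Psi_0\ \text{ on }(0,1),\qquad L=\Psi_1^{-1}\Psi_\infty\ \text{ on }(1,\infty),\\
 M=\Psi_\infty^{-1}\Psi_{-1}\ \text{ on }(-\infty,-1),\qquad R=\Psi_{-1}^{-1}\Psi_0\ \text{ on }(-1,0)
\end{gather*}
are constant group-like series. Their coefficients are regularized iterated integrals.

Define \(F^*[V]=F[V^*]\). This is the anti-automorphism of \(\fA\) with \(e_\xi^*=-e_{\iota\xi}\). Part (i) below is the level-two octagon relation; see \cite{En}.

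\begin{lemma}\label{lem:octagon}
\textup{(i)} \(Lq_\infty Mq_{-1}R=q_1^{-1}Pq_0^{-1}\) and \(Lq_\infty^{-1}Mq_{-1}^{-1}R=q_1Pq_0\).

\textup{(ii)} \(P^*=P\) and \(R^*=L\).
\end{lemma}
\begin{proof}
Continue \(\Psi_0\) from \((0,1)\) to the upper half-plane and follow its boundary values past \(1,\infty,-1,0\). At each point \(\xi\) the argument of \(z_\xi\) decreases by \(\pi\). A solution equal to \(\Psi_\xi K\) before \(\xi\) therefore equals \(\Psi_\xi q_\xi^{-1}K\) after it. A full turn gives
\[
 q_0^{-1}R^{-1}q_{-1}^{-1}M^{-1}q_\infty^{-1}L^{-1}q_1^{-1}P=1,
\]
which is the first identity in (i). The lower half-plane gives the second.

The automorphism \(e_\xi\mapsto e_{\iota\xi}\) takes \(\Psi_\xi\circ\iota\) to \(\Psi_{\iota\xi}\). Hence it takes \(P\) to \(P^{-1}\) and \(R\) to \(L^{-1}\). The map \(*\) is its composite with the antipode, which inverts group-like series. This proves (ii).
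\end{proof}

The regularized integrals along \(\gamma_1\) and \(\gamma_{-1}\) have generating series \(P^{-1}q_1^2P\) and \(R^{-1}q_{-1}^{-2}R\). Thus
\begin{equation}\label{eq:Y}
 Z_{\hRS}(V)=\sum_{m\ge0}t^mY[a^mV],\qquad
 Y=\frac{2-P^{-1}q_1^2P-R^{-1}q_{-1}^{-2}R}{2\pi i}.
\end{equation}
Using Lemma~\ref{lem:octagon}(ii), we can write \(Y=A_{-1}-A_1\) and \(Y^*=B_0-B_\infty\), where
\begin{equation}\label{eq:AB}
 \begin{aligned}
 A_1&=P^{-1}q_1\eps_1P,&\qquad A_{-1}&=R^{-1}q_{-1}^{-1}\eps_{-1}R,\\
 B_0&=P\eps_0q_0^{-1}P^{-1},& B_\infty&=L\eps_\infty q_\infty L^{-1}.
 \end{aligned}
\end{equation}
Setting \(e_1=e_{-1}=0\) turns \(P\) and \(R\) into \(1\). Also \(a\) has no residue at \(\pm1\). Hence \(Y[a^m\theta]\) vanishes for every letter \(\theta\) when \(m\ge1\), and in particular
\begin{equation}\label{eq:ac}
 Y[c]=1,\qquad Y[a^mc]=0\quad(m\ge1).
\end{equation}

\subsection{A Fox pairing}
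In this subsection \(\xi\) and \(\nu\) range over \(\{-1,\infty\}\). Each \(F\in\fA\) has unique expansions
\[
 F=F[\varnothing]+F_0e_0+\sum_\xi(\partial_\xi F)e_\xi
  =F[\varnothing]+e_1F_1+\sum_\xi e_\xi(\partial'_\xi F).
\]
The operators so defined satisfy
\[
 \partial_\xi(FG)=F\,\partial_\xi G+G[\varnothing]\,\partial_\xi F,\qquad
 \partial'_\xi(FG)=(\partial'_\xi F)G+F[\varnothing]\,\partial'_\xi G.
\]
Put
\[
 \langle F,G\rangle=\sum_\xi(\partial_\xi F)\,e_\xi\,(\partial'_\xi G).
\]
The pairing vanishes if \(F\in\fA e_0\) or \(G\in e_1\fA\). If \(F\) and \(G\) have no constant term, then \(\langle HF,GK\rangle=H\langle F,G\rangle K\) for all \(H,K\).

This is a Fox pairing in the sense of Massuyeau and Turaev \cite{MT}. Alekseev, Naef and Ren \cite{ANR} computed such pairings of regularized holonomies in terms of intersections of paths. The next lemma is a statement of that kind, which we derive directly from the octagon. Set
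\[
 L_\infty=L,\qquad R_\infty=Mq_{-1}R,\qquad L_{-1}=Lq_\infty^{-1}M,\qquad R_{-1}=R.
\]
In the following sum two terms cancel, and Lemma~\ref{lem:octagon}(i) evaluates the other two:
\begin{equation}\label{eq:Sigma}
 \Sigma:=\sum_\xi L_\xi\eps_\xi R_\xi=\frac{q_1^{-1}Pq_0^{-1}-q_1Pq_0}{2\pi i}.
\end{equation}

\begin{lemma}\label{lem:orth}
One has \(\langle\eps_\xi R_\xi,L_\nu\eps_\nu\rangle=\delta_{\xi\nu}\eps_\xi\).
\end{lemma}
\begin{proof}
Put \(g(z)=\sin(\pi z)/(\pi z)\) and \(h(z)=(g(z)-1)/z\). Form the \(2\times2\) matrices
\[
 \mathsf e=\diag(e_\xi),\quad \mathsf g=g(\mathsf e),\quad \mathsf h=h(\mathsf e),\quad
 \mathsf R=(\partial_\nu R_\xi)_{\xi,\nu},\quad \mathsf L=(\partial'_\xi L_\nu)_{\xi,\nu}.
\]
The series \(L_\xi,R_\xi\) have constant term \(1\), so the product rules give
\begin{equation}\label{eq:mats}
 \bigl(\partial_\nu(\eps_\xi R_\xi)\bigr)_{\xi,\nu}=\mathsf g(1+\mathsf{eR}),\qquad
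 \bigl(\partial'_\xi(L_\nu\eps_\nu)\bigr)_{\xi,\nu}=(1+\mathsf{Le})\mathsf g,
\end{equation}
and then
\[
 (\partial'_\xi\partial_\nu\Sigma)_{\xi,\nu}=\mathsf{Lg}(1+\mathsf{eR})+\mathsf h+\mathsf{gR}.
\]
By \eqref{eq:Sigma}, \(\Sigma\) lies in \(e_1\fA+\fA e_0\). Each \(\partial'_\xi\partial_\nu\) annihilates this space, so the last matrix is zero. Multiplying it on the right by \(\mathsf e\) and using \(\mathsf{he}=\mathsf g-1\), we obtain
\[
 (1+\mathsf{Le})\,\mathsf g\,(1+\mathsf{Re})=1 .
\]
The three factors have constant term \(1\) and are therefore invertible. Hence also \((1+\mathsf{Re})(1+\mathsf{Le})\mathsf g=1\). By \eqref{eq:mats}, the matrix of pairings is
\[
 \mathsf g(1+\mathsf{eR})\,\mathsf e\,(1+\mathsf{Le})\mathsf g
 =\mathsf{ge}(1+\mathsf{Re})(1+\mathsf{Le})\mathsf g=\mathsf{ge}=\diag(\eps_\xi).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pair}
With \(Q=R^{-1}q_{-1}^{-1}M^{-1}q_\infty L^{-1}\),
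\[
 2\pi i\,\langle Y,Y^*\rangle=(Q+P^{-1})q_1-q_0^{-1}(Q+P^{-1})+P^{-1}q_1^2-q_0^{-2}P^{-1}.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:orth} gives
\[
 \langle\eps_{-1}R,L\eps_\infty\rangle=0,\quad
 \langle\Sigma,L\eps_\infty\rangle=L\eps_\infty,\quad
 \langle\eps_{-1}R,\Sigma\rangle=\eps_{-1}R,\quad
 \langle\Sigma,\Sigma\rangle=\Sigma .
\]
By \eqref{eq:Sigma}, \(\Sigma\) is congruent to \(-\eps_1P\) modulo \(\fA e_0\) and to \(-P\eps_0\) modulo \(e_1\fA\). In the pairing we may thus replace \(A_1\) by \(-P^{-1}q_1\Sigma\) and \(B_0\) by \(-\Sigma q_0^{-1}P^{-1}\). It follows that \(\langle A_{-1},B_\infty\rangle=0\) and
\begin{align*}
 2\pi i\langle A_1,B_0\rangle&=2\pi i\,P^{-1}q_1\Sigma q_0^{-1}P^{-1}=q_0^{-2}P^{-1}-P^{-1}q_1^2,\\
 2\pi i\langle A_1,B_\infty\rangle&=-2\pi i\,P^{-1}q_1B_\infty=P^{-1}q_1-P^{-1}q_1Lq_\infty^2L^{-1},\\
 2\pi i\langle A_{-1},B_0\rangle&=-2\pi i\,A_{-1}q_0^{-1}P^{-1}=R^{-1}q_{-1}^{-2}Rq_0^{-1}P^{-1}-q_0^{-1}P^{-1}.
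\end{align*}
The two identities in Lemma~\ref{lem:octagon}(i) can be rewritten as
\[
 P^{-1}q_1Lq_\infty^2L^{-1}=q_0^{-1}Q,\qquad R^{-1}q_{-1}^{-2}Rq_0^{-1}P^{-1}=Qq_1 .
\]
Substitute these and expand \(\langle A_{-1}-A_1,B_0-B_\infty\rangle\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:words} for \texorpdfstring{\(\F=\hRS\)}{refined values}}
Define \(D:\fA\to\mathbb C[[t]]\) by
\[
 D(F)=\sum_{m,j\ge0}t^{m+j}F[a^mWb^j].
\]
The first letter of \(W\) has \(\rho_0=0\), while \(\rho_0(a)=1\). The last has \(\rho_1=0\), while \(\rho_1(b)=-1\). Consequently \(D(e_0F)=tD(F)\) and \(D(Fe_1)=-tD(F)\), so
\[
 D(q_0^{-1}F)=e^{-\pi it}D(F)=D(Fq_1).
\]
Proposition~\ref{prop:pair} now shows that \(D\langle Y,Y^*\rangle=0\).

We evaluate this expression in a second way. Table \eqref{eq:res} gives
\begin{gather*}
 (\partial_{-1}F)[u]=F[ub],\qquad(\partial_\infty F)[u]=F[uc],\\
 (\partial'_{-1}F)[v]=-F[c^*v],\qquad(\partial'_\infty F)[v]=-F[av].
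\end{gather*}
Hence for any word \(V\),
\[
 -\langle Y,Y^*\rangle[V]=\sum_{V=u\omega v}\bigl(\rho_{-1}(\omega)Y[ub]Y[v^*c]+\rho_\infty(\omega)Y[uc]Y[v^*b]\bigr).
\]
Take \(V=a^mWb^j\), multiply by \(t^{m+j}\) and sum over \(m,j\). The letter \(\omega\) has three possible locations.

If it lies in \(W\), then \(u\) begins with \(a^m\) and \(v^*\) begins with \(a^j\). By \eqref{eq:Y}, these terms add up to the right side of \eqref{eq:words}.

If it lies in \(a^m\), then \(\rho_{-1}(\omega)=0\) and \(\rho_\infty(\omega)=-1\). By \eqref{eq:ac} only the term with \(u\) empty survives, and there \(v^*b=a^jW^*b^m\). The total is \(-\sum_{m\ge1}t^mZ(W^*b^m)\).

If it lies in \(b^j\), then \(\rho_{-1}(\omega)=1\) and \(\rho_\infty(\omega)=0\). Now \eqref{eq:ac} forces \(v\) to be empty, and the total is \(\sum_{j\ge1}t^jZ(Wb^j)\).

The three contributions have sum zero, which is \eqref{eq:words}. \qed

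\subsection{Reduction modulo \texorpdfstring{\(\pi^2\)}{pi squared}}
The following comparison is of a known type; see \cite{J2,Hi,Ka}. We include the proof because our loops have opposite orientations.

\begin{lemma}\label{lem:compare}
Let \(V\) be as in \eqref{eq:V}, and put \(n=|s|+m\). The coefficient of \(t^m\) in \(Z_{\hRS}(V)\) lies in \(\Z_n+\pi i\Z_{n-1}\). Its real part represents the coefficient of \(t^m\) in \(Z_{\hS}(V)\).
\end{lemma}
\begin{proof}
For \(\xi=\pm1\), let \(\Phi_\xi\) be the generating series of iterated integrals from \(0\) to \(\xi\), regularized with the parameters \(|x|\) and \(1-\xi x\). Its coefficients on words of length \(k\) lie in \(\Z_k\). The series \(\Phi_1\) and \(\Phi_{-1}\) differ from \(P\) and \(R\) by a left factor \(2^{\pm e_\xi}\), which does not affect \(Y\). With \(X_\xi=\Phi_\xi^{-1}e_\xi\Phi_\xi\), equation \eqref{eq:Y} becomes
\[
 Y=\sum_{r\ge1}\frac{(2\pi i)^{r-1}}{r!}\bigl((-1)^{r-1}X_{-1}^r-X_1^r\bigr).
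\]
The word \(a^mV\) has length \(n+1\), so \(X_\xi^r[a^mV]\in\Z_{n+1-r}\). The terms with \(r\ge2\) therefore lie in \(\pi^2\Z_{n-2}+\pi i\Z_{n-1}\). Since \(e_\xi[c_{\xi'}]=-\delta_{\xi\xi'}\) for \(\xi,\xi'=\pm1\), the term \(r=1\) is
\[
 \sum_{k=0}^d\xi_k\,\Phi_{\xi_k}^{-1}[a^mc_{\xi_0}a^{s_1-1}\cdots c_{\xi_{k-1}}a^{s_k-1}]\;
 \Phi_{\xi_k}[a^{s_{k+1}-1}c_{\xi_{k+1}}\cdots a^{s_d-1}c_{\xi_d}].
\]
Here \(\xi_k=\xi_0\sigma_1\cdots\sigma_k\), and the last factor is \(\zeta(s_{k+1},\ldots,s_d;\sigma_{k+1},\ldots,\sigma_d)\). By reversal of paths, the middle factor is
\[
 (-1)^{m+s_1+\cdots+s_k}\,\Phi_{\xi_k}[a^{s_k-1}c_{\xi_{k-1}}\cdots a^{s_1-1}c_{\xi_0}a^m].
\]
Summing \((-t)^m\) times the innermost integrals \((\log|x|)^m/m!\) gives \(|x|^{-t}\). Each later integration then produces a denominator \(n_j-t\) in place of \(n_j\), and \(|x|^{-t}=1\) at the endpoint. Thus the middle factors, multiplied by \(t^m\) and summed, give
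\[
 (-1)^{s_1+\cdots+s_k}\,\widetilde\zeta(s_k,\ldots,s_1;\sigma_k,\ldots,\sigma_1).
\]
The term \(r=1\) therefore yields \(\xi_0\) times \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words} for \(\F=\hS\)]
Take real parts in the identity for \(\hRS\). If \(W\) has length \(k\), the coefficient of \(t^m\) is homogeneous of weight \(n=k+m-1\). By Lemma~\ref{lem:compare}, products of two imaginary parts lie in \(\pi^2\Z_{n-2}\), and the remaining terms reduce to \eqref{eq:words} for \(\hS\).
\end{proof}

\section{The cut formula}

\subsection{The end letters}
The forms regular at \(0\) are spanned by \(b\) and \(c\). On this space put \(\theta^\circ=\rho_\infty(\theta)b+2\rho_{-1}(\theta)c\), so that \(c^\circ=b\) and \(b^\circ=2c\). Let \(\eta,\theta\) be two such forms and let \(w\) be any word. Apply Theorem~\ref{thm:words} to \(W=\eta w\theta^*\).

Recall that \(Z(b)=2\) and \(Z(c)=1\). The first letter of \(W\) thus contributes \(Z(\theta w^*\eta^\circ)\) to the right side of \eqref{eq:words}. Since \(\rho_\xi(\theta^*)=-\rho_{\iota\xi}(\theta)\), the last contributes \(-Z(\eta w\theta^\circ)\). We obtain
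\begin{equation}\label{eq:ends}
 \begin{aligned}
 Z(\eta w\theta^\circ)-Z(\theta w^*\eta^\circ)
 &=\sum_{j\ge1}t^j\bigl(Z(\eta w\theta^*b^j)-Z(\theta w^*\eta^*b^j)\bigr)\\
 &\quad+\sum_{w=u\omega v}\bigl(\rho_{-1}(\omega)Z(\eta ub)Z(\theta v^*c)
 +\rho_\infty(\omega)Z(\eta uc)Z(\theta v^*b)\bigr).
 \end{aligned}
\end{equation}
The map \(\theta\mapsto\theta^\circ\) is bijective, so every Euler sum of positive weight occurs as \(Z(\eta w\theta^\circ)\).

\subsection{Alternating parities}
For the rest of this section, \(\F\) is \(N\) or \(\hS\) and is omitted from the notation. Let \(w_s=a^{s_1-1}ba^{s_2-1}\cdots ba^{s_d-1}\). This word has a letter \(a\) for each plus sign and a letter \(b\) for each comma, so \(w_s^*=w_{s^*}\). Put
\[
 U(s)=\sum_\sigma\Bigl(\prod_j\sigma_j^{j+1}\Bigr)\zeta_\F(s;\sigma).
\]
For even depth \(U(s)=T(s)\). Let \(U^{\rm e}(s)\) be \(U(s)\) in even depth and \(0\) in odd depth.

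\begin{lemma}\label{lem:U}
For every nonempty index \(s\),
\[
 Z(bw_sc)=U(s),\qquad Z(bw_sb)=2U^{\rm e}(s),\qquad U(\rev s)=(-1)^{|s|}\widetilde T(s).
\]
\end{lemma}
\begin{proof}
Expand each \(b\) as \(\sum_{\xi=\pm1}\xi c_\xi\). In \(Z(bw_sc)\) we have \(\xi_d=1\) and \(\xi_k=\sigma_{k+1}\cdots\sigma_d\). The coefficient of \(\zeta_\F(s;\sigma)\) is then \(\xi_1\cdots\xi_{d-1}=\prod_j\sigma_j^{j-1}\), which proves the first formula. In \(Z(bw_sb)\) the coefficient is \(\xi_1\cdots\xi_d\), with both values of \(\xi_d\) allowed. Negating every \(\xi_k\) fixes \(\sigma\) and multiplies this coefficient by \((-1)^d\). The second formula follows.

The third follows from the definitions of \(U\) and \(T\) once we know that
\begin{equation}\label{eq:reflect}
 \zeta_\F(\rev s;\rev\sigma)=(-1)^{|s|}\sigma_1\cdots\sigma_d\,\widetilde\zeta_\F(s;\sigma).
\end{equation}
For \(\F=N\), replace each summation variable \(n\) by \(N-n\). For \(\F=\hS\), apply the shift to \eqref{eq:sym}. Because of the signs \((-1)^{s_j}\), it acts on the first factor as the shift with parameter \(-t\). Shift parameters add under composition, so
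\[
 \widetilde\zeta_{\hS}(s;\sigma)=\sum_{k=0}^d\Bigl(\prod_{j\le k}(-1)^{s_j}\sigma_j\Bigr)
 \zeta(s_k,\ldots,s_1;\sigma_k,\ldots,\sigma_1)\,
 \widetilde\zeta(s_{k+1},\ldots,s_d;\sigma_{k+1},\ldots,\sigma_d).
\]
Multiplication by \(\prod_{j=1}^d(-1)^{s_j}\sigma_j\) turns this into \eqref{eq:sym} for \((\rev s;\rev\sigma)\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}}
Take \(\eta=\theta=b\) and \(w=w_s\) in \eqref{eq:ends}. The word \(w_sab^{j-1}\) belongs to the index \((s_1,\ldots,s_{d-1},s_d+1,\ones{j-1})\). Accordingly put
\[
 \widehat U(s)=U(s)-\sum_{j\ge1}t^j\,U^{\rm e}(s_1,\ldots,s_{d-1},s_d+1,\ones{j-1}).
\]
By \eqref{eq:res} and Lemma~\ref{lem:U}, equation \eqref{eq:ends} divided by \(2\) is
\begin{equation}\label{eq:Ucut}
 \widehat U(s)-\widehat U(s^*)=\sum_{\text{commas}}U^{\rm e}(s')U(s''^*)-\sum_{\text{plus signs}}U(s')U^{\rm e}(s''^*).
\end{equation}

Now replace \(s\) by \(\rev s\) and multiply by \((-1)^{|s|}\). The last formula of Lemma~\ref{lem:U} gives
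\[
 (-1)^{|s|}\widehat U(\rev s)=\widetilde T(s)-\sum_{\substack{j\ge1\\ d+j-1\ {\rm even}}}(-t)^j\,
 \widetilde T(\ones{j-1},s_1+1,s_2,\ldots,s_d)=\widehat T(s).
\]
Reversal commutes with \(*\), so the left side of \eqref{eq:Ucut} becomes that of \eqref{eq:cut}. A cut of \(s\) into \(s',s''\) corresponds to a cut of \(\rev s\) into \(\rev{s''},\rev{s'}\), and \(|s'|+|s''|=|s|\). Hence a comma contributes \(\widetilde T(s'')\widetilde T(s'^*)\) if \(s''\) has even depth. A plus sign contributes \(-\widetilde T(s'')\widetilde T(s'^*)\) if \(s'^*\) has even depth. All other cuts contribute zero. This proves \eqref{eq:cut}, and its constant term for \(\F=\hS\) is Corollary~\ref{cor:sym}. \qed

\section{The two families of Cheng and Zhao}
Write \(T=T_\Sy\). With \eqref{eq:symcut} available, the argument that Srinivasa Raghava gave for finite values \cite[Section~4]{R} carries over. We repeat it for completeness.

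\begin{lemma}\label{lem:basic}
If \(s\) has even depth, then \(T(\rev s)=(-1)^{|s|}T(s)\). If \(n\ge2\) is even, then \(T(n)=T(\ones n)=0\).
\end{lemma}
\begin{proof}
The first assertion is Lemma~\ref{lem:U} at \(t=0\). For even \(n\), equation \eqref{eq:sym} shows that \(T(n)\) is the class of \(2\zeta(n)\in\pi^2\Z_{n-2}\), so it is zero. Formula \eqref{eq:symcut} for \(\ones n\) expresses \(T(\ones n)-T(n)\) as a sum of products \(T(j)T(\ones{n-j})\) with \(j\) even. Each of them vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let \(\ell\) be odd and \(m\) even, and take \(s=(\ones m,3,\ones\ell)\). Then \(s^*=(\ell+1,1,m+1)\). Since \(s\) has even depth and weight, \(T(s)=T(\ones\ell,3,\ones m)\). We check that every product in \eqref{eq:symcut} has a zero factor.

A comma to the left of the \(3\) has \(s'^*=(j)\), and it appears only for even \(j\). A comma to the right has \(s''=\ones j\), and it too appears only for even \(j\). The first plus sign has \(\dep(s'^*)=1\) and does not appear. The second has \(s''=\ones{\ell+1}\), with \(\ell+1\) even. Lemma~\ref{lem:basic} applies in each case, and the first identity follows.

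For the second, take \(s=(1,1,\{3,1\}^k)\) with \(k\ge0\). Then \(w_s=(bbaa)^kb\) and \(s^*=(2,\{1,3\}^k)\). Put \(\alpha_k=T(s)\) and \(\beta_k=T(s^*)\), and put \(\mu_k=T(\{1,3\}^k)\) for \(k\ge1\). Lemma~\ref{lem:basic} gives \(\alpha_k=T(\{1,3\}^k,1,1)\) and \(\mu_k=T(\{3,1\}^k)\).

The separators that appear in \eqref{eq:symcut} are the second \(b\) and the second \(a\) of each block \(bbaa\). In the \(j\)th block, \(1\le j\le k\), they contribute \(\beta_{j-1}\mu_{k-j+1}\) and \(-\mu_j\alpha_{k-j}\). Therefore
\[
 \alpha_k-\beta_k=-\sum_{j=0}^{k-1}(\alpha_j-\beta_j)\mu_{k-j},
\]
and \(\alpha_k=\beta_k\) for all \(k\ge0\) by induction.
\end{proof}

\begin{remark}
By the harmonic product, each product in \eqref{eq:cut} is a linear combination of shifted Euler sums of the same kind. We do not determine whether the products in \eqref{eq:symcut}, or their finite analogues, always lie in the linear span of the \(T\)-values themselves.
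\end{remark}

\end{document}
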